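# Existence of connections on equivariant Hopf–Galois extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aschieri, Landi and Pagani attach a sequence of braided derivations to an equivariant Hopf–Galois extension. When it is exact, they define connections as its splittings, and they verify exactness for two families of bundles over θ-spheres. We prove that in characteristic zero the sequence is exact and split for every faithfully flat extension with braided commutative total algebra. The structure Hopf algebra may be any cotriangular one, and no finiteness or smoothness hypothesis is needed. For arbitrary faithfully flat extensions we determine the obstruction to lifting a derivation. We also classify the cocommutative Hopf algebras, and the algebraic groups in characteristic zero, for which quasi-centrality of the base alone guarantees a connection.

## 1. Introduction

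### 1.1 Setting

Let $k$ be a field and $K$ a Hopf algebra. We work in a symmetric monoidal category $(\mathcal C,c)$ of one of two kinds.

* **(T)** $(K,R)$ is triangular, $\mathcal C$ consists of all left $K$-modules, and $c(v\otimes w)=R_\alpha\triangleright w\otimes R^\alpha\triangleright v$.
* **(S)** $\mathcal C$ is a full subcategory of semisimple $K$-modules, containing $k$ and closed under direct sums, subquotients and tensor products, and $c$ is any symmetry. This includes the torus weight modules used for θ-deformations.

Let $H$ be a Hopf algebra with bijective antipode and trivial $K$-action, and put $H^+=\ker\varepsilon$. An **$H$-bundle** is a nonzero algebra $A$ in $\mathcal C$ with a $K$-linear right $H$-comodule algebra structure $\delta$, such that $A$ is a faithfully flat $H$-Galois extension of $B=A^{\mathrm{co}H}$.

Write $m$ for all products and module actions. The bundle is **quasi-central** if $mc=m$ on $B\otimes A$, and **quasi-commutative** if $mc=m$ on $A\otimes A$.

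A **braided derivation** is a linear map $Y$, not necessarily $K$-linear, with
$$Ym=m(Y\otimes\mathrm{id})+mc(Y\otimes\mathrm{id})c.\tag{1}$$
Let $K$ act on linear maps by $(\xi\triangleright f)(v)=\xi_{(1)}\triangleright f(S(\xi_{(2)})\triangleright v)$. In case (T), the identities $(\Delta\otimes\mathrm{id})R=R_{13}R_{23}$ and $(S\otimes \mathrm{id})R=R_{21}$ give
$$(R_\alpha\triangleright u)\otimes(R^\alpha\triangleright f)(v)=c(f\otimes\mathrm{id})c(u\otimes v).\tag{2}$$
So (1) is the Leibniz rule of [ALP].

Let $\operatorname{Der}^H(A)$ be the space of colinear braided derivations of $A$, and let $\pi$ be restriction to $B$. The **Atiyah sequence** is
$$0\to\operatorname{aut}_B(A)\to\operatorname{Der}^H(A)\xrightarrow{\ \pi\ }\operatorname{Der}(B)\to0,\qquad \operatorname{aut}_B(A)=\ker\pi.\tag{3}$$
It is exact if and only if $\pi$ is onto. For a quasi-central bundle its terms are right $B$-modules, with $(Y\cdot b)(a)=mc(Y\otimes\mathrm{id})c(b\otimes a)$. A **connection** is a right $B$-linear section of $\pi$.

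### 1.2 Previous results

For ordinary principal bundles the sequence is due to Atiyah [At]. Aschieri, Landi and Pagani [ALP] develop curvature and gauge transformations under the assumption that (3) is exact and has a connection. They verify this by computation for $\mathcal O(S^4_\theta)\subset\mathcal O(S^7_\theta)$ and $\mathcal O(S^{2n}_\theta)\subset\mathcal O(SO_\theta(2n+1))$.

For quasi-central bundles, Han [Ha, Theorem 4.8, Corollary 4.9] identifies (3) with the anchor sequence of the Ehresmann–Schauenburg Hopf algebroid. Both sequences are displayed there as short exact. Theorem C and Example 1 below show that surjectivity does not follow from those hypotheses. This does not affect the identification itself.

Without braiding, lifting criteria were obtained by Schwieger and Wagner [SW] for free actions of compact groups. Arnlind and Wagner [AW] obtained a criterion and a cohomological obstruction for strongly graded rings, that is, for group algebras $H$. Rumynin [Ru] studied connections over a central base and singled out the multiplicative and equivariant ones. Every bundle has a strong connection [BH], but this concerns the universal calculus and does not by itself lift derivations.

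I know of no earlier general existence theorem for connections on (3).

### 1.3 Results

A cotriangular structure on $H$ is a bilinear form $r$ for which $v\otimes w\mapsto w_{(0)}\otimes v_{(0)}\,r(v_{(1)},w_{(1)})$ is a symmetry on right $H$-comodules. Let $\mathcal D$ be the category of $H$-comodules in $\mathcal C$. Given $r$, it has the symmetry
$$\gamma(v\otimes w)=c(v_{(0)}\otimes w_{(0)})\,r(v_{(1)},w_{(1)}).$$
Call $A$ **$r$-commutative** if $m\gamma=m$. Such a bundle is quasi-central. Quasi-commutativity is the special case $r=\varepsilon\otimes\varepsilon$, because it forces $H$ to be commutative (§5).

**Theorem A (existence).** *Let $A$ be an $H$-bundle. Assume either that*

1. *$\operatorname{char}k=0$ and $A$ is $r$-commutative for some cotriangular structure $r$ on $H$, or that*
2. *$A$ is quasi-commutative and $H$ is geometrically reduced.*

*Then (3) is exact and has a connection. In case (S) it has a $K$-equivariant connection.*

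The theorem covers both families of [ALP] (§5.3). For θ-deformations, the equivariant connection satisfies the undeformed Bianchi identity $D\Omega=0$, by [ALP, §3.3].

Let $Z=\{a\in A: mc(a\otimes b)=ab\text{ for all }b\in B\}$. The colinear Hochschild cohomology $\mathrm H^2_{\rm co}$ is defined in §3.

**Theorem B (obstruction).** *Let $A$ be any $H$-bundle.*

1. *A derivation $X\in\operatorname{Der}(B)$ lies in the image of $\pi$ if and only if the linear equation (9) has a colinear solution and a class $o(X)\in \mathrm H^2_{\rm co}(H,Z)$, which is then canonically defined, vanishes.*
2. *If $A$ is quasi-central, (9) is always solvable, and there is an exact sequence*
$$0\to\operatorname{aut}_B(A)\to\operatorname{Der}^H(A)\to\operatorname{Der}(B)\xrightarrow{\ o\ }\mathrm H^2_{\rm co}(H,A).$$
*All the classes $o(X)$ are images of one class $\kappa(A)$. If $\kappa(A)=0$, there is a connection, which can be chosen $K$-equivariant in case (S).*
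3. *If moreover the braided Kähler differentials $\Omega_B$ form a finitely generated projective right $B$-module, then exactness of (3), existence of a connection, and $\kappa(A)=0$ are equivalent.*

**Theorem C (sharpness and classification).**

1. *If $\operatorname{Ext}^2_H(k,k)\ne0$, there is an $H$-bundle with $K=k$ and central base for which (3) is not exact.*
2. *Let $H$ be cocommutative, or let $H=\mathcal O(G)$ for an affine algebraic group $G$ in characteristic zero. The following are equivalent:*
   * *(3) is exact for all quasi-central $H$-bundles;*
   * *all quasi-central $H$-bundles have connections;*
   * *$\operatorname{Ext}^2_H(k,k)=0$.*

   *For $\mathcal O(G)$ the last condition means $\dim G\le1$.*
3. *Let $H$ be commutative and finitely generated over any field. Then (3) is exact for all quasi-commutative $H$-bundles if and only if $\operatorname{Spec}H$ is smooth.*

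Thus quasi-centrality alone is insufficient even for $H=\mathcal O(SU(2))$. Examples 2 and 3 show that Theorem A fails without faithful flatness, and that its last assertion fails in case (T).

## 2. Derivations as module maps

We use the formal properties of opposite algebras, tensor product algebras and bimodules, which hold in any symmetric monoidal category. By naturality, $c$ is the ordinary flip when one argument is $K$-invariant, and $c$ commutes with the coaction on each separate tensor factor.

### 2.1 Hopf–Galois facts

By [Sch, Theorem I], $A$ is faithfully flat over $B$ on both sides and is an injective $H$-comodule. Moreover $-\otimes_BA$ is an equivalence from right $B$-modules to right $(A,H)$-Hopf modules, with inverse $(-)^{\mathrm{co}H}$.

It follows that *every Hopf module $N$ is an injective comodule* [Do]. Indeed, choose a colinear $t:H\to A$ with $t(1)=1$. Then $n\otimes h\mapsto n_{(0)}t(S(n_{(1)})h)$ retracts the cofree comodule $N\otimes H$ onto $N$.

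Let $\operatorname{can}(a\otimes_Ba')=aa'_{(0)}\otimes a'_{(1)}$, and let $\tau(h)=\operatorname{can}^{-1}(1\otimes h)=h^{1}\otimes_Bh^{2}$ be the translation map. The element $\tau(h)$ is $K$-invariant and commutes with $B$. It satisfies the standard identities
$$\begin{gathered}h^1h^2=\varepsilon(h)1,\qquad \tau(hg)=g^1\tau(h)g^2,\\ h^1{}_{(0)}\otimes_B h^2{}_{(0)}\otimes h^1{}_{(1)}\otimes h^2{}_{(1)}=\tau(h_{(2)})\otimes S(h_{(1)})\otimes h_{(3)}.\end{gathered}\tag{4}$$
Since $\operatorname{can}(\tau(h)a)=a_{(0)}\otimes ha_{(1)}$ and $S$ is bijective, we have a bijection
$$H\otimes A\to A\otimes_BA,\qquad h\otimes a\mapsto\tau(h)a.\tag{5}$$

### 2.2 The enveloping algebra

For an $A$-bimodule $N$ in $\mathcal C$, put
$$n\bullet(a\otimes a')=\big(mc(n\otimes a)\big)a'.$$
For $N=A\otimes A$ with the outer actions, this is the product of the enveloping algebra $E=A^{\rm op}\otimes A$ in $\mathcal C$. In general it makes $N$ a right $E$-module. If $N$ is a bimodule in $\mathcal D$, then
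$$\delta\big(n\bullet(a\otimes a')\big)=n_{(0)}\bullet(a_{(0)}\otimes a'_{(0)})\otimes a_{(1)}n_{(1)}a'_{(1)}.\tag{6}$$

Let $\mathcal E$ be the abelian category of right $E$-modules with an $H$-coaction satisfying (6). Its morphisms are the colinear $E$-linear maps. *No $K$-action is part of this structure.* Each object is a Hopf module via $na=n\bullet(1\otimes a)$.

Let $E_B=B\otimes B\subset E$ and $da=1\otimes a-a\otimes1$. Put
$$I=\ker(m:E\to A),\qquad I_B=I\cap E_B,\qquad J=\ker(E\to A\otimes_BA)=I_B\bullet E.$$
With $Q=I/J$, we obtain an exact sequence of bimodules in $\mathcal D$, and hence in $\mathcal E$:
$$0\to J\to I\to Q\to0.\tag{7}$$
By (4), the bijection (5) restricts to $H^+\otimes A\cong Q$.

**Lemma 1.** *Composition with $d$ gives bijections*
$$\operatorname{Hom}_{\mathcal E}(I,A)\cong\operatorname{Der}^H(A),\qquad \operatorname{Hom}_{\mathcal E}(J,A)\cong\operatorname{Der}(B).$$
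*Under them, $\pi$ is restriction from $I$ to $J$.*

*Proof.* For $V\in\mathcal C$, the bimodule $A\otimes V\otimes A$ is the free right $E$-module on $1\otimes V\otimes1$, because $c$ is invertible. The bar resolution presents $I$ as the quotient of $A\otimes A\otimes A$ by the $E$-submodule generated by the elements
$$1\otimes aa'\otimes1-1\otimes a\otimes a'-a\otimes a'\otimes1,$$
where $1\otimes a\otimes1\mapsto da$.

The $E$-linear map determined by $1\otimes a\otimes1\mapsto Y(a)$ sends $a\otimes a'\otimes1$ to $mc(Y\otimes\mathrm{id})c(a\otimes a')$. So it descends to $I$ exactly when (1) holds. As $d$ is colinear and $I=d(A)A$, it is colinear exactly when $Y$ is. This proves the first bijection. The same argument gives $\operatorname{Der}(B)=\operatorname{Hom}_{E_B}(I_B,B)$.

By flatness, $I_B\otimes_{E_B}E\cong A\otimes_BI_B\otimes_BA\to J$ is an isomorphism. Hence $\operatorname{Hom}_E(J,A)=\operatorname{Hom}_{E_B}(I_B,A)$. The elements of $I_B$ are coinvariant. By (6), the colinear maps are therefore exactly those sending $I_B$ into $B$. ∎

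We write $\tilde Y$ and $\tilde X$ for the module maps corresponding to derivations $Y$ and $X$. The adjoint $K$-action preserves $E$-linearity and colinearity. The bijections are $K$-linear, since $d$ is.

## 3. The general obstruction

For $N\in\mathcal E$ put
$$N^B=\{n:n\bullet I_B=0\}=\{n:n\bullet J=0\}.$$
This is a subcomodule by (6), and $A^B=Z$.

Since $\tau(h)$ is $K$-invariant, $\tau(h)\bullet(a\otimes a')=a\tau(h)a'$. Thus $\tau(h)\in(E/J)^B$ and $\tau(h)\bullet\tau(g)=\tau(hg)$. It follows that $n\triangleleft h=n\bullet\tau(h)$ is a right $H$-action on $N^B$, a braided form of the Miyashita–Ulbrich action. By (4) and (6),
$$\delta(n\triangleleft h)=n_{(0)}\triangleleft h_{(2)}\otimes S(h_{(1)})n_{(1)}h_{(3)}.\tag{8}$$

From now on, when used as sources of cochains, $H$ and $H\otimes H$ carry the adjoint coactions
$$h\mapsto h_{(2)}\otimes S(h_{(1)})h_{(3)},\qquad h\otimes g\mapsto h_{(2)}\otimes g_{(2)}\otimes S(h_{(1)}g_{(1)})h_{(3)}g_{(3)}.$$
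For $N^B$-valued cochains we use the Hochschild differentials
$$\begin{aligned}(\partial s)(h,g)&=\varepsilon(h)s(g)-s(hg)+s(h)\triangleleft g,\\ (\partial f)(h,g,l)&=\varepsilon(h)f(g,l)-f(hg,l)+f(h,gl)-f(h,g)\triangleleft l.\end{aligned}$$
By (8), $\partial s$ is colinear if $s$ is. Define $\mathrm H^2_{\rm co}(H,N^B)$ as the colinear 2-cocycles modulo the coboundaries of colinear 1-cochains.

For cosemisimple $H$, complexes of this kind compute Gerstenhaber–Schack cohomology [Bi]. The next lemma is a colinear, braided analogue of the low-degree part of Ştefan's spectral sequence [St].

The map $\theta(h)=\tau(h)-\varepsilon(h)\tau(1)$ is a colinear 1-cocycle $H\to Q^B$.

**Lemma 2.**

1. *The map $f\mapsto f\theta$ is a bijection from $\operatorname{Hom}_{\mathcal E}(Q,N)$ to the colinear 1-cocycles $H\to N^B$.*
2. *An exact sequence $0\to N'\to N\to Q\to0$ in $\mathcal E$ splits if and only if $\theta$ has a colinear lift $s:H\to N^B$ and $[\partial s]=0$ in $\mathrm H^2_{\rm co}(H,N'^B)$. This class does not depend on $s$.*

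*Proof.* (1) Injectivity follows from $Q=\tau(H^+)A$.

A cocycle $s$ satisfies $s(1)=0$, and $s(hg)=s(h)\triangleleft g$ for $h\in H^+$. Using (5), define $f(\tau(h)a)=s(h)a$ for $h\in H^+$. This map is colinear and $f\theta=s$. For $h\in H^+$, both $\tau(h)$ and $s(h)$ are killed by $J$, and
$$f\big(\tau(h)\bullet(\tau(g)a)\big)=s(hg)a=s(h)\bullet(\tau(g)a).$$
The elements $\tau(g)a$ span $E/J$, and $\tau(H^+)$ generates $Q$. Hence $f$ is $E$-linear.

(2) By (1), a splitting is the same as a colinear cocycle lifting $\theta$. For any colinear lift $s$, the cocycle $\partial s$ takes values in $N'^B$, because $\partial\theta=0$. Two lifts differ by an arbitrary colinear map $H\to N'^B$. ∎

**Proof of Theorem B(1).** By Lemma 1, $X$ lifts if and only if $\tilde X:J\to A$ extends to $I$. This holds if and only if the pushout of (7),
$$0\to A\to N_X\to Q\to0,\qquad N_X=(A\oplus I)/\{(\tilde Xj,-j):j\in J\},$$
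splits in $\mathcal E$.

Since $J$ is an injective comodule, $\theta$ has a colinear lift $\sigma:H\to I$. Note that $\sigma(h)\bullet I_B\subset J$. The colinear lifts of $\theta$ to $N_X$ are the maps $s=(-\varphi,\sigma)$ with $\varphi:H\to A$ colinear. Such a lift takes values in $N_X^B$ exactly when
$$\varphi(h)\bullet i=\tilde X\big(\sigma(h)\bullet i\big)\qquad(h\in H,\ i\in I_B).\tag{9}$$
In that case put $o(X)=[\partial s]\in \mathrm H^2_{\rm co}(H,Z)$, and apply Lemma 2. ∎

## 4. Quasi-central bundles

Assume that $A$ is quasi-central. Then $A\bullet I_B=0$, so $Z=A$. Also $b\bullet e=b\,m(e)$ for $b\in B$ and $e\in E$, so $B\bullet I=0$.

The subalgebra $E_B$ is quasi-central in $E$. Hence $J=I_B\bullet E=E\bullet I_B$ is a two-sided ideal, and
$$I\bullet J=I\bullet I_B=I_B\bullet I.\tag{10}$$
This space is a sub-bimodule of $E$ in $\mathcal D$. Put $M=J/(I\bullet J)$ and $W=I/(I\bullet J)$. We get an exact sequence of modules killed by $J$:
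$$0\to M\to W\to Q\to0.\tag{11}$$
Regard $\sigma$ as a map into $W=W^B$, and define
$$\kappa(A)=[\partial\sigma]\in\mathrm H^2_{\rm co}(H,M).$$
By Lemma 2, $\kappa(A)=0$ if and only if (11) splits in $\mathcal E$.

**Proof of Theorem B(2).** By (10), $\tilde X(I\bullet J)\subset B\bullet I=0$. So $\tilde X$ factors through $M$, the map $\varphi=0$ solves (9), and $o(X)=\tilde X_*\kappa(A)$. This gives the exact sequence.

Suppose now that $\kappa(A)=0$. A splitting of (11) gives a morphism $p:I\to M$ in $\mathcal E$ that extends the quotient map $J\to M$. We must produce a section of $\pi$ that is right $B$-linear.

For $b\in B$, put $\lambda_b(n)=mc(b\otimes n)$ on any bimodule in $\mathcal C$. On $E$, quasi-centrality gives $\lambda_b(e)=(1\otimes b)\bullet e$. So $\lambda_b$ is an endomorphism of $I$, and of $M$, in $\mathcal E$. By naturality of $c$ and quasi-centrality,
$$\tilde Y\lambda_b(da)=m(Y\otimes\mathrm{id})c(b\otimes a)=(Y\cdot b)(a).$$
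Thus $\widetilde{Y\cdot b}=\tilde Y\lambda_b$, and likewise $\widetilde{X\cdot b}=\tilde X\lambda_b$.

*Case (S).* Let $s:H\to W$ be a colinear cocycle lifting $\theta$. The canonical projection onto $K$-invariants commutes with all $K$-linear maps. In particular it commutes with the coaction, with each $\triangleleft\, h$, and with $W\to Q$. Since $\theta$ has invariant values, we may assume that $s$ has invariant values.

The splitting $\tau(h)a\mapsto s(h)a$ is then $K$-linear, and so is $p$. Hence $p\lambda_b=\lambda_bp$, and $\rho(X)=\tilde Xpd$ is a $K$-equivariant connection.

*Case (T).* Here $p$ need not be $K$-linear. Define $\rho(X)\in\operatorname{Der}^H(A)$ by
$$\widetilde{\rho(X)}=(R_\alpha\triangleright\tilde X)\circ(R^\alpha\triangleright p).$$
As $p|_J$ is $K$-linear and $(\varepsilon\otimes\mathrm{id})R=1$, this map restricts to $\tilde X$ on $J$. So $\pi\rho=\mathrm{id}$.

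For any right $B$-linear $f:I\to M$, equation (2) and $c^2=\mathrm{id}$ give
$$\lambda_{R_\beta\triangleright b}\big((R^\beta\triangleright f)(n)\big)=m(f\otimes\mathrm{id})c(b\otimes n)=f(\lambda_bn).\tag{12}$$
Now use $\xi\triangleright\lambda_b=\lambda_{\xi\triangleright b}$, the identity $(\mathrm{id}\otimes\Delta)R=R_{13}R_{12}$, and (12):
$$\widetilde{\rho(X\cdot b)}=(R_\alpha\triangleright\tilde X)\circ\lambda_{R_\beta\triangleright b}\circ(R^\beta R^\alpha\triangleright p)=\widetilde{\rho(X)}\circ\lambda_b.$$
Thus $\rho$ is a connection. ∎

In case (S) one may prefer to allow only $K$-finite derivations. The equivariant connection preserves these, so it also splits that version of (3).

**Proof of Theorem B(3).** Here $\Omega_B=I_B/(I_B\bullet I_B)$, so that $\operatorname{Der}(B)=\operatorname{Hom}_B(\Omega_B,B)$. It remains to show that exactness implies $\kappa(A)=0$.

Choose a finite dual basis, represented by $\omega_j\in I_B$ and $X_j\in\operatorname{Der}(B)$. By (10), the map $\iota_j(a)=\omega_ja$ is a morphism $A=E/I\to M$ in $\mathcal E$. The map $\sum_j\iota_j\tilde X_j$ is the identity on the image of $I_B$, and hence on $M$. Therefore $\kappa(A)=\sum_j(\iota_j)_*\,o(X_j)$, which vanishes if (3) is exact. ∎

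## 5. Proof of Theorem A

If $A$ is quasi-commutative, then $E/J$ is a commutative algebra in $\mathcal C$. Its invariant elements $\tau(h)$ therefore commute, and $H$ is commutative. So under either hypothesis $A$ is $r$-commutative, with $r=\varepsilon\otimes\varepsilon$ under the second. By Theorem B it suffices to split (11).

We use Majid's transmutation theorem [Maj, Theorem 7.4.1 and §9.4]. It says that the coalgebra $H$, with the adjoint coaction and the product
$$h*g=h_{(2)}g_{(2)}\,r\big(S(h_{(1)})h_{(3)},S(g_{(1)})\big),\tag{13}$$
is a Hopf algebra $\underline H$ in the symmetric category of $H$-comodules.

Let $P=A\otimes A$ be the tensor product algebra in $(\mathcal D,\gamma)$. Since $A$ is commutative in $\mathcal D$, so is $P$, and its product can be written
$$x*(a\otimes a')=\big(m\gamma(x\otimes a)\big)a'.$$
Its ideals in $\mathcal D$ are the sub-bimodules in $\mathcal D$. In particular $I$ and $J=I_B*P$ are ideals. For $e\in B\otimes B$ we have $x*e=x\bullet e$. Therefore
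$$I*J=I*I_B=I\bullet J.$$

Since $\tau(h)$ is $K$-invariant, (4) gives in $P/J$
$$\tau(h)*(a\otimes a')=a_{(0)}\tau(h_{(2)})a'\;r\big(S(h_{(1)})h_{(3)},a_{(1)}\big).$$
Substituting $\tau(g)$ for $a\otimes a'$ and using (4) again yields $\tau(h)*\tau(g)=\tau(h*g)$. So $\tau$ embeds $\underline H$ as a subalgebra of $P/J$ in $\mathcal D$. In particular $\underline H$ is commutative in the category of $H$-comodules.

### 5.1 The augmentation ideal of $\underline H$

Let $O$ be an augmented commutative algebra in comodules or in super vector spaces, and let $\gamma$ denote the symmetry. Let $\Sigma(O)$ be the quotient of $O^+\otimes_OO^+$ by the image of $\mathrm{id}-\gamma$. Call $O$ **syzygetic** if the multiplication $\mu:\Sigma(O)\to O^+$ is injective.

This property passes to filtered unions. It can be checked after a field extension. It can also be checked after applying an exact faithful symmetric monoidal functor.

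**Lemma 3.** *Under either hypothesis of Theorem A, $\underline H$ is syzygetic.*

*Proof.* *Step 1.* Let $O=O_0\otimes\Lambda(U)$ be an augmented superalgebra, where $O_0$ is a smooth commutative algebra and $U$ is odd. In positive characteristic assume $U=0$.

On $O^+\oplus\Sigma(O)$ define $(x,t)(y,t')=(xy,[x\otimes y])$. The relations defining $\Sigma(O)$ make this product associative and supercommutative. Adjoining a unit gives a square-zero extension of $O$.

This extension has an algebra section: lift $O_0$ to the even part by smoothness, and lift $U$ linearly to the odd part. On $O^+$ the section has the form $x\mapsto(x,\psi(x))$, and multiplicativity says $\psi(xy)=[x\otimes y]$. Hence $\psi\mu=\mathrm{id}$, and $O$ is syzygetic.

*Step 2.* A commutative Hopf algebra is the filtered union of its finitely generated Hopf subalgebras. These are smooth if the algebra is geometrically reduced, which by Cartier's theorem is automatic in characteristic zero [Wa, §§3.3, 11.4, 11.6]. With Step 1, this settles the second hypothesis, where $\underline H=H$.

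In characteristic zero, every supercommutative Hopf superalgebra is isomorphic, as an augmented superalgebra, to $\bar O\otimes\Lambda(U)$ with $\bar O$ an ordinary commutative Hopf algebra [Mas, Theorem 4.5]. It is therefore a filtered union of algebras as in Step 1, and so is syzygetic.

*Step 3.* Assume the first hypothesis. We may take $k$ algebraically closed. By passing to filtered unions, we may assume that $H$ is generated as a Hopf algebra by a finite-dimensional subcoalgebra.

The finite-dimensional $H$-comodules then form a finitely tensor-generated rigid abelian symmetric category with $\operatorname{End}(\mathbf 1)=k$. In it, $\operatorname{length}(V^{\otimes n})\le(\dim V)^n$. Deligne's theorem [De, 0.5 and 0.6] says that such a category, with at most exponential growth of lengths, has an exact faithful symmetric monoidal functor to super vector spaces. (The use of Deligne's Tannakian theorems for cotriangular Hopf algebras goes back to [EG].)

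Extend the functor to all comodules by filtered colimits. It remains exact, faithful and symmetric monoidal. It takes $\underline H$ to a supercommutative Hopf superalgebra, to which Step 2 applies. ∎

### 5.2 Splitting the sequence (11)

Put $\mathfrak m=\underline H^+$ and $W_2=(I*I)/(I*J)\subset W$. We first show that $W_2\cap M=0$.

Multiplication in $P$ induces a map $Q\otimes Q\to W$. Restrict it to $\tau(\mathfrak m)\otimes\tau(\mathfrak m)$. Since $P$ is associative and commutative, the restriction factors through a map $\beta:\Sigma(\underline H)\to W$.

Let $\hat I\subset I$ be the preimage of $\tau(\mathfrak m)$. By (5), $I=\hat IA$. Commutativity of $P$ then gives $I*I=(\hat I*\hat I)A$. Hence $W_2$ is the image of
$$\Sigma(\underline H)\otimes A\to W,\qquad t\otimes a\mapsto\beta(t)a.$$
The composite of this map with $W\to Q\cong\mathfrak m\otimes A$ is $\mu\otimes\mathrm{id}$, which is injective by Lemma 3. Thus $W_2\cap M=0$, and the image of $W_2$ in $Q$ is $(\mathfrak m*\mathfrak m)\otimes A$.

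With $\Omega=I/(I*I)$ and $V=\mathfrak m/(\mathfrak m*\mathfrak m)$, we obtain an exact sequence of Hopf modules
$$0\to M\to\Omega\to V\otimes A\to0.$$
Since $M$ is an injective comodule, the sequence has a colinear section. Restrict that section to $V\otimes1$ and extend it right $A$-linearly. This splits the sequence as Hopf modules, and gives a colinear right $A$-linear retraction $p_0:\Omega\to M$.

It remains to see that $p_0$ is $E$-linear. Since $\Omega*I=0$, we have $m\gamma(\omega\otimes a)=\omega a$ for $\omega\in\Omega$. So the left action on $\Omega$ is the right action composed with $\gamma$. Consequently
$$\omega\bullet(a\otimes a')=\big(m\gamma c(\omega\otimes a)\big)a'=\omega_{(0)}a_{(0)}a'\;r(a_{(1)},\omega_{(1)}).$$
The same formula holds on the sub-bimodule $M$. It involves only the coaction and the right $A$-action, so $p_0$ is $E$-linear.

The composite $W\to\Omega\to M$ therefore splits (11) in $\mathcal E$. Hence $\kappa(A)=0$, and Theorem A follows from Theorem B(2). ∎

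### 5.3 The bundles of [ALP]

In both families $H$ is cosemisimple, so faithful flatness is automatic by [Sch, Theorem I]. The instanton bundle $\mathcal O(S^7_\theta)$ is quasi-commutative.

The frame bundle $\mathcal O(SO_\theta(2n+1))$ has the relations $n_{ij}n_{pq}=\lambda_{ip}\lambda_{qj}\,n_{pq}n_{ij}$, where the $\lambda_{ij}$ are the deformation parameters. Take for $\mathcal C$ the weight modules of the torus acting on the first index. Then $c$ supplies the factor $\lambda_{ip}$.

On $H=\mathcal O(SO_\theta(2n))$, with generators $m_{ij}$, take the cotriangular form $r(m_{ij},m_{pq})=\delta_{ij}\delta_{pq}\lambda_{qj}$. It supplies the factor $\lambda_{qj}$, so the bundle is $r$-commutative.

The second torus used in [ALP] commutes with all colinear maps and acts trivially on $B$. It therefore does not change (3).

## 6. Proof of Theorem C, and examples

**Part (1).** Let $\omega:H\otimes H\to k$ be a normalized Hochschild cocycle with trivial coefficients that is not a coboundary. Put $B=k[x,y]/(x,y)^2$. Give $A=B\otimes H$ the coaction $\mathrm{id}\otimes\Delta$ and the $B$-bilinear product
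$$(1\otimes h)(1\otimes g)=1\otimes hg+x\,\omega(h_{(1)},g_{(1)})\otimes h_{(2)}g_{(2)}.\tag{14}$$
Since $x^2=0$, associativity is the cocycle identity. Thus $A$ is a comodule algebra, free over its central subalgebra of coinvariants $B$. The canonical map is a map of free $B$-modules and is bijective modulo the nilpotent ideal $(x,y)$. So it is bijective, and $A$ is an $H$-bundle.

Let $X\in\operatorname{Der}(B)$ be given by $X(x)=y$ and $X(y)=0$. Suppose that a derivation $Y$ of $A$ extends $X$. The map $\chi:A\to B/xB$, $b\otimes h\mapsto\bar b\,\varepsilon(h)$, is multiplicative. Put $f(h)=\chi Y(1\otimes h)$. Applying $\chi Y$ to (14) gives
$$f(h)\varepsilon(g)+\varepsilon(h)f(g)=f(hg)+y\,\omega(h,g).$$
The coefficient of $y$ exhibits $\omega$ as a coboundary, which is a contradiction.

**Part (2).** By Part (1) and Theorem B, it suffices to show that $\operatorname{Ext}^2_H(k,k)=0$ implies $\kappa(A)=0$ for every quasi-central bundle.

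*Let $H$ be cocommutative.* The adjoint coactions are trivial, so the colinear cochains are the cochains with values in $M^{\mathrm{co}H}$.

Let $M_0\subset M^{\mathrm{co}H}$ be the image of $I_B$. By (10), $M_0\bullet I=0$. Hence $H$ acts trivially on $M_0$, and $M=M_0\bullet E=M_0A$. The equivalence of §2.1 then gives $M_0=M^{\mathrm{co}H}$. Therefore
$$\mathrm H^2_{\rm co}(H,M)=\operatorname{Hom}_k\big(\operatorname{Tor}_2^H(k,k),M_0\big).$$
This vanishes because $\operatorname{Tor}_2^H(k,k)^*=\operatorname{Ext}^2_H(k,k)=0$.

*Let $H=\mathcal O(G)$ in characteristic zero.* As $G$ is smooth, $\operatorname{Ext}^2_H(k,k)=\Lambda^2\operatorname{Lie}(G)$. This vanishes exactly when $\dim G\le1$, which we now assume. We construct a conjugation-equivariant, right $H$-linear section $h\mapsto\sum h'\otimes h''$ of the multiplication $H^+\otimes H\to H^+$.

Let $e$ be the invariant idempotent with $eH=\mathcal O(G^0)$. Then $H^+=(1-e)H\oplus eH^+$. On the first summand use $h\mapsto(1-e)\otimes h$.

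The second summand is zero or is the ideal of a point on a smooth curve. So it is projective over $eH$, and $eH^+\otimes eH\to eH^+$ has an $eH$-linear section. Since $G^0$ is commutative, conjugation on $eH$ factors through the finite group scheme $G/G^0$. Averaging over it makes the section equivariant.

Now put $s(1)=0$ and $s(h)=\sum\sigma(h')\triangleleft h''\in W$ for $h\in H^+$. This map is colinear by (8), and it lifts $\theta$. It satisfies $s(hg)=s(h)\triangleleft g$ for $h\in H^+$. So $\partial s=0$ and $\kappa(A)=0$.

**Part (3).** Smoothness is sufficient by Theorem A.

Conversely, suppose that (3) is exact for all quasi-commutative $H$-bundles. If $\omega$ is symmetric, the product (14) is commutative. By the proof of Part (1), every normalized symmetric cocycle $H\otimes H\to k$ is therefore a coboundary.

Write $H=F/\mathfrak a$ with $F$ a polynomial ring in finitely many variables, and let $\mathfrak n\subset F$ be the preimage of $H^+$. The extension $F/\mathfrak n\mathfrak a\to H$ is described by a symmetric cocycle with values in the finite-dimensional trivial module $\mathfrak a/\mathfrak n\mathfrak a$. Hence it splits, which forces $\mathfrak a\cap\mathfrak n^2=\mathfrak n\mathfrak a$.

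By Nakayama's lemma, $\mathfrak aF_{\mathfrak n}$ is then generated by elements that are linearly independent in $\mathfrak n/\mathfrak n^2$. So $\operatorname{Spec}H$ is smooth at the identity. Being a group scheme, it is smooth. ∎

**Example 1 (failure over a smooth central base).** Take $K=k$. Let $A$ be the group algebra of the discrete Heisenberg group, with invertible generators $u,v,z$, where $z$ is central and $uv=zvu$. It is a $k\mathbb Z^2$-bundle over $B=k[z^{\pm1}]$.

A colinear derivation has $Y(u)=bu$ and $Y(v)=b'v$ with $b,b'\in B$. Applying it to $uv=zvu$ gives $Y(z)=0$. So $\pi=0$, although $\operatorname{Der}(B)\neq0$.

**Example 2 (faithful flatness is needed).** Take $K=k$ and characteristic zero. Let the upper unipotent subgroup $\mathbb G_a$ act on $SL_2$ by right translation. Then $A=\mathcal O(SL_2)$ is a flat Galois extension of $B=k[x_{11},x_{21}]$, because $SL_2$ is a torsor over the open subset $\mathbb A^2\setminus\{0\}$ of $\operatorname{Spec}B$.

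A colinear lift $Y$ of $\partial/\partial x_{11}$ would commute with the generator $D$ of the action, which satisfies $Dx_{12}=x_{11}$. Then $D(Yx_{12})=1$. This is impossible, since the normalized Haar functional of $SL_2$ vanishes on $D(A)$.

**Example 3 (equivariant connections need not exist in case (T)).** Let $K=k[\xi]$ with $\xi$ primitive and $R=1\otimes1$. Let $A=k[x,u^{\pm1}]$ be the trivial $\mathbb G_m$-bundle over $k[x]$, with $\xi$ acting as $xu\partial_u$.

The derivation $\partial_x$ of the base is $K$-invariant. Each colinear lift has the form $Y=\partial_x+f(x)u\partial_u$, and $\xi\triangleright Y=-u\partial_u\ne0$. So no connection is $K$-equivariant.

Two questions are left open here. One is the extension of Theorem A to nontrivial $r$ in positive characteristic. The other is a classification as in Theorem C(2) for arbitrary Hopf algebras. Theorem B applies in both situations.

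## References

[ALP] P. Aschieri, G. Landi, C. Pagani, *Atiyah sequences of braided Lie algebras and their splittings*, arXiv:2312.00495.

[At] M. F. Atiyah, *Complex analytic connections in fibre bundles*, Trans. Amer. Math. Soc. 85 (1957), 181–207.

[AW] J. Arnlind, S. Wagner, *Factor systems and geometric structures of strongly graded rings*, arXiv:2605.08919.

[BH] T. Brzeziński, P. M. Hajac, *The Chern–Galois character*, arXiv:math/0306436.

[Bi] J. Bichon, *Gerstenhaber–Schack and Hochschild cohomologies of Hopf algebras*, arXiv:1411.1942.

[De] P. Deligne, *Catégories tensorielles*, Mosc. Math. J. 2 (2002), 227–248.

[Do] Y. Doi, *Algebras with total integrals*, Comm. Algebra 13 (1985), 2137–2159.

[EG] P. Etingof, S. Gelaki, *On cotriangular Hopf algebras*, Amer. J. Math. 123 (2001), 699–713.

[Ha] X. Han, *Braided Hopf algebroids and Lie algebroids*, arXiv:2609.19563.

[Maj] S. Majid, *Foundations of Quantum Group Theory*, Cambridge University Press, 1995.

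[Mas] A. Masuoka, *The fundamental correspondences in super affine groups and super formal groups*, J. Pure Appl. Algebra 202 (2005), 284–312.

[Ru] D. Rumynin, *Algebraic geometry of Hopf–Galois extensions*, arXiv:q-alg/9707022.

[Sch] H.-J. Schneider, *Principal homogeneous spaces for arbitrary Hopf algebras*, Israel J. Math. 72 (1990), 167–195.

[St] D. Ştefan, *Hochschild cohomology on Hopf Galois extensions*, J. Pure Appl. Algebra 103 (1995), 221–233.

[SW] K. Schwieger, S. Wagner, *An Atiyah sequence for noncommutative principal bundles*, SIGMA 18 (2022), 015.

[Wa] W. C. Waterhouse, *Introduction to Affine Group Schemes*, Springer, 1979.
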